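# State-Dependent Service Depth and Priority Design in Queueing Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server running AI jobs can reason less when its queue is long, reason more when it is about to run out of work, and choose whom to keep waiting. Elmachtoub, Kanoria, and Tan (2026) study the joint choice of service depth and priority when depth depends only on the customer's type and service times are exponential. They leave open the problem in which depth may depend on the whole state of the system. We study that problem for general service times with bounded mean residual life, and we measure performance by the welfare lost relative to a fluid bound.

We give an explicit formula for the optimal loss. It is accurate up to a constant factor and the delay cost of one customer, uniformly over all value functions and all distributions of delay sensitivity. It is attained by serving impatient customers first and setting depth from a single measure of backlog. When all delay sensitivities are of order $\varepsilon\to0$, we also find the exact leading term. It is a multiple of $\varepsilon^{2/3}$, involving a zero of the Airy function, for smooth value functions, and a multiple of $\varepsilon\log(1/\varepsilon)$ for finite menus of depths. In both cases the best state-independent policy loses order $\varepsilon^{1/2}$. Our policies are incentive compatible, so these results also hold when delay sensitivities are private.

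## 1. Introduction

A provider of AI services decides how much computation each request receives and in what order requests are processed. More computation gives a better answer and delays everyone else. Elmachtoub, Kanoria, and Tan (2026), henceforth EKT, call this effort the *service depth*, and they characterize its joint design with priority when each customer type is tied to one depth.

A provider can also react to congestion. EKT describe the model in which an arrival's depth depends on all customers present, but they examine only a threshold rule, numerically. They list state dependence and non-exponential service among their open problems. The difficulty is that the state records the type, depth, and attained service of every job, so the dynamic program has no fixed dimension. We therefore ask:

> *How much welfare can the best state-dependent policy achieve, and how simple can such a policy be?*

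Our benchmark is the value the server could generate if delay were free. Every policy falls short of it, by idling, by distorting depths, or by holding a backlog. We determine the smallest possible shortfall. This is more demanding than approximating welfare itself, since many poor policies earn nearly all of the benchmark when delay is cheap.

### 1.1 Main Contributions

1. We characterize the optimal loss of every instance by a one-dimensional formula (Theorem 1). The result is non-asymptotic, and its constants depend only on a bound on mean residual service times. The lower bound covers all history-dependent, randomized, preemptive policies. The matching policy is a nonpreemptive priority rule.

2. We give the corresponding formula for state-independent policies (Proposition 1). The two formulas differ by one term. They yield a two-parameter family of rates, and they show that joint design can beat both priority alone and dynamic depth alone by a polynomial factor (Corollary 1).

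3. We find the exact leading term of the optimal loss for smooth value functions and for finite menus (Theorems 2 and 3). Two service tiers are asymptotically optimal in both cases.

4. We show that prices implement all of these policies (Propositions 2 and 3). In the exponential model of EKT, the results remain true even if depths can be revised at any moment (Proposition 4).

Section 2 discusses earlier work, and Section 3 states the model. Section 4 treats general instances, and Section 5 gives the exact asymptotics. Section 6 contains extensions, and Section 7 concludes.

## 2. Literature Review

**Service rate control.** Stidham and Weber (1989) and George and Harrison (2001) characterize optimal rates for one customer class. Hopp et al. (2007) do so when longer service creates value. Berry and Gallager (2002) and Neely (2007) find square-root and logarithmic trade-offs between cost and delay, and Vineeth and Mukherji (2013) derive such laws for monotone policies in the M/M/1 queue. Kim and Randhawa (2018) show that dynamic pricing reduces the loss in a system of size $n$ from order $n^{1/2}$ to order $n^{1/3}$. Balseiro et al. (2025) relate such exponents to the shape of the reward in loss systems.

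The closest result is that of Qu and Varma (2026), who control the arrival rate of a single-class M/M/1 queue. They prove, over all stable queue-length-dependent policies, that reward loss $g$ requires a mean queue of order $g^{-1/2}$ or $\log(1/g)$, depending on curvature. Thus the orders $\varepsilon^{2/3}$ and $\varepsilon\log(1/\varepsilon)$ have known single-class counterparts. We add a formula that is uniform over value functions, the effect of heterogeneous delay costs on the exponent, general service times, and exact constants.

Two ingredients come from Brownian control. An integral of the form $\int dp/(g+\Delta(p))$ relates cost to buffer size in Ata et al. (2005). Quadratic control costs, which lead to Riccati equations, arise in the pricing models of Çelik and Maglaras (2008) and Ata and Barjesteh (2023). Our bounds are proved for the queue itself.

**Priority control and design.** Mendelson and Whang (1990) and Afèche (2013) price priorities under private information, and Ata and Olsen (2013) study congestion-dependent menus in heavy traffic. Our payments are the standard ones of Myerson (1981). Setting a job aside at an age where much work is expected to remain is familiar from Gittins scheduling (Scully and Harchol-Balter 2021).

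**Queueing for AI systems.** EKT and Ozbas and Bastopcu (2026) choose reasoning effort by customer or task type. Abdolmaleki et al. (2026) and Sanabria (2026) use fluid models to study pricing and quality degradation. We study the stochastic loss that a fluid model omits.

## 3. Problem Formulation

### 3.1 Queueing Framework

Customers arrive at a single server according to a Poisson process. We choose the time unit so that the arrival rate is one. A customer pays a delay cost $\theta$ per unit of time in the system, where $\theta$ is drawn independently from an arbitrary distribution on $[0,\bar\theta]$. We write $\theta=Q(u)$, where $Q$ is the right-continuous quantile function and the *rank* $u$ is uniform on $[0,1]$. Ties between equal types are thus broken at random. Let $\underline\theta=Q(0)$ and $\hat\theta=\mathbb E[\theta]$.

Depths belong to a closed set $\mathcal X\subseteq[0,\infty)$ containing $0$. Depth $x$ yields value $V(x)\ge0$ and takes an independent random time $S_x$ with mean $x$. The function $V$ is continuous with $V(0)=0$, and it need not be concave. Define
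$$m(x)=\sup\{\mathbb E[S_x-a\mid S_x>a]:\ a\ge0,\ \mathbb P(S_x>a)>0\}.$$

**Assumption 1.** There is $K\ge1$ such that $m(x)\le K$ for all positive $x\in\mathcal X$.

The assumption implies $x\le K$ and $\mathbb P(S_x>a)\le e^{1-a/K}$. It holds for exponential service with a maximum depth. It also holds for any distributions supported on $[0,K]$, such as empirical service times under a token limit.

### 3.2 Centralized Benchmark

A policy assigns each arrival a depth, using the customer's type, the entire history, and randomization. It may divide capacity among the jobs present in any way, including preemption and idling. It does not observe a service time until the job completes. A policy is *admissible* if the number of jobs $N(T)$ and the unfinished work $W(T)$ satisfy $\mathbb E[N(T)+W(T)]=o(T)$.

Over a horizon $T$, the *value rate* is the expected sum of the assigned values $V(x)$, divided by $T$. The *delay cost* is the expected time average of the sum of $\theta$ over the jobs present. Welfare is the limit superior of their difference, and $\mathcal W^*$ is its supremum over admissible policies.

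Let $\hat V(d)$ be the largest expected value of a lottery over depths with mean at most $d$. This function is concave and nondecreasing. The fluid bound and the optimal loss are
$$\Phi=\hat V(1),\qquad \mathcal L=\Phi-\mathcal W^*.$$
Fix a supergradient $p^*\ge0$ of $\hat V$ at $1$. For a capacity price $p\ge0$ and an excess depth $\eta\ge-1$, define
$$\Delta(p)=p+\max_{x\in\mathcal X}\{V(x)-px\}-\Phi,\qquad \varphi(\eta)=\Phi+p^*\eta-\hat V(1+\eta).$$
Both functions are convex and nonnegative, with $\Delta(p^*)=\varphi(0)=0$. They are related by
$$\Delta(p)=\sup_{\eta\ge-1}\{(p^*-p)\eta-\varphi(\eta)\}. \tag{1}$$

### 3.3 Decentralized Mechanism

When $\theta$ is private, a customer reports a type and makes a payment, which may be negative. Let $v(\theta)$ and $w(\theta)$ be the expected value and sojourn time that follow report $\theta$ when others are truthful. If $w$ is nonincreasing, the payment
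$$v(\theta)-\theta w(\theta)-\int_\theta^{\bar\theta}w(y)\,dy \tag{2}$$
is incentive compatible and individually rational (Myerson 1981; EKT, Lemma 4). We then call the policy *implementable*.

## 4. General Model

Assumption 1 is in force throughout this section. The proofs are in Appendix A.

### 4.1 Centralized Optimum

For $g>0$, let $P=P(g)$ be the largest price with $\Delta(P)\le g$. Define
$$I(g)=\int_0^{P}\frac{Q\big(\min\{\tfrac12,\ g/(P-p)\}\big)}{g+\Delta(p)}\,dp,\qquad G=\hat\theta+\inf_{g>0}\{g+I(g)\}.$$

We next define a policy $\pi_g$. For $t\ge1$, let
$$\eta_+(t)=\max\{\eta\in[0,\tfrac12]:\varphi(\eta)\le gt\},\qquad \delta=\max\{\eta\in[0,\tfrac12]:\varphi(\eta)\le g,\ \varphi(-\eta)\le g\},$$
and put $\bar\eta(t)=\min\{\delta t,\eta_+(t)\}$. With a small constant $\gamma$ that depends only on $K$, set
$$z(t)=\int_1^t\frac{dy}{\gamma\,y\,\bar\eta(y)},\qquad t^*=\max\{1,p^*\delta/g\},\qquad \bar X=z(t^*).$$
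For $0\le X<\bar X$, let $t(X)$ solve $z(t)=\bar X-X$, and put $\eta(X)=\bar\eta(t(X))$. For $X\ge\bar X$, put $\eta(X)=-\delta$.

A job with *nominal depth* $d$ receives a lottery attaining $\hat V(d)$, followed by enough idle time to make its mean duration $d$. Scheduling ignores the outcome of the lottery. The policy runs in slots:

- At the start of a slot, let $X$ be the total nominal depth of the waiting jobs.
- The server completes the waiting job of highest rank. If there is none, it idles for one time unit.
- Every arrival during the slot receives nominal depth $1+\eta(X)$.

**Theorem 1.** *There are constants $c,C>0$, depending only on $K$, such that the following hold for every instance and every $g>0$.*

1. *Every admissible policy with value rate at least $\Phi-g$ has delay cost at least $cI(g)-C\hat\theta$.*
2. *The policy $\pi_g$ has value rate at least $\Phi-Cg$ and delay cost at most $C(I(g)+\hat\theta)$.*

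*Consequently, after adjusting the constants,*
$$cG\le\mathcal L+\hat\theta\le CG.$$

The formula describes a backlog that protects the server from idleness. As the backlog drains, the shadow price of capacity falls from $P$ to zero. Each price interval $dp$ requires a layer of about $dp/(g+\Delta(p))$ jobs. Deep layers are rarely used, so they can be filled with rare, patient customers: the layer at price $p$ holds customers of rank about $g/(P-p)$. The priority rule produces this sorting by itself, so the depth rule need not look at types.

### 4.2 Value of State Dependence

Call a policy *static* if each customer's depth lottery depends only on that customer's type. Scheduling remains unrestricted. This class contains the policies in the main models of EKT. Let $\mathcal L_0$ be its optimal loss.

**Proposition 1.** *Define $G_0$ in the same way as $G$, with the denominator $g+\Delta(p)$ replaced by $g$. Then $cG_0\le\mathcal L_0+\hat\theta\le CG_0$, with constants depending only on $K$.*

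To compare the formulas, multiply all delay sensitivities by $\varepsilon$. This is equivalent to speeding up arrivals and service by the factor $1/\varepsilon$ and measuring welfare per customer.

**Corollary 1.** *Suppose $p^*>0$ and $Q(u)\asymp u^{1/\alpha}$, where $\alpha=\infty$ means $\underline\theta>0$. Suppose $\varphi(\eta)\asymp|\eta|^\beta$ near zero, where $\beta\ge1$ and $\beta=\infty$ means that $\varphi$ vanishes near zero. As $\varepsilon\to0$, the optimal loss plus $\varepsilon\hat\theta$ has the following order.*

| Policy class | $\alpha<1$ | $\alpha=1$ | $1<\alpha<\infty$ | $\alpha=\infty$ |
|---|---|---|---|---|
| Static | $\varepsilon$ | $\varepsilon\log\frac1\varepsilon$ | $\varepsilon^{1/(2-1/\alpha)}$ | $\varepsilon^{1/2}$ |
| State-dependent, $\beta<\infty$ | $\varepsilon$ | $\varepsilon\log\frac1\varepsilon$ | $\varepsilon^{\beta/(\beta+1-1/\alpha)}$ | $\varepsilon^{\beta/(\beta+1)}$ |
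| State-dependent, $\beta=\infty$ | $\varepsilon$ | $\varepsilon$ | $\varepsilon$ | $\varepsilon\log\frac1\varepsilon$ |

A policy that ignores types faces the last column, because each job costs it $\varepsilon\hat\theta$ on average. Take $\alpha=\beta=2$ as an example. Using neither types nor the state loses order $\varepsilon^{1/2}$. Using either one alone loses order $\varepsilon^{2/3}$, and using both loses order $\varepsilon^{4/5}$.

### 4.3 Optimal Decentralized Mechanism

**Proposition 2.** *The policy $\pi_g$ is implementable. It remains so, with state-dependent payments, if customers observe the queue before reporting.*

Theorem 1 therefore also describes the optimal mechanism. EKT show that a static optimum with deterministic depths may have to serve patient customers first. Among state-dependent policies, such an inversion can improve $\mathcal L+\hat\theta$ by at most a constant factor.

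## 5. Large-System Model

We now fix an instance with $\underline\theta>0$, multiply delay sensitivities by $\varepsilon$, and write $\mathcal L(\varepsilon)$ for the optimal loss. The proofs are in Appendix B.

### 5.1 Centralized Optimum

The optimal constants are approached by *reserve policies*. Fix a small share $s$, a depth $x_0$, and an age $a$. Customers of rank at most $s$ are *flexible* and receive depth $x_0$. A flexible job that is unfinished after $a$ units of service is moved to a reserve. All other customers are *regular*, and all work outside the reserve is *foreground* work.

The server operates in cycles. It first completes the oldest reserve job. If the reserve is empty, it idles instead for an independent time with the same distribution. It then serves the foreground in arrival order until the foreground is empty. The depths of regular customers depend on the size of the reserve at the start of the cycle.

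Let $-\omega=-2.33811\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$.

**Theorem 2.** *Suppose $\mathcal X$ is an interval with $1$ in its interior. Suppose $V$ is concave, nondecreasing, and twice continuously differentiable near $1$, with $V'(1)>0$ and $\kappa=-V''(1)>0$. In place of Assumption 1, suppose that $m(x)$ and $\mathbb E[S_x^2]$ are finite and continuous at $x=1$. Put $\sigma^2=\mathbb E[S_1^2]$. Then*
$$\mathcal L(\varepsilon)\sim\omega\left(\frac{\kappa\sigma^4}{2}\right)^{1/3}\left(\frac{\varepsilon\underline\theta}{m(1)}\right)^{2/3}.$$

The theorem allows unbounded depths, so it covers the exponential model of EKT. There the loss is asymptotic to $\omega(2\kappa)^{1/3}(\varepsilon\underline\theta)^{2/3}$.

Deployed systems often offer only a few effort levels. When capacity binds, the fluid solution then generically mixes two of them.

**Theorem 3.** *Suppose $\mathcal X$ is finite, Assumption 1 holds, and $p^*>0$. Suppose $V(x)-p^*x$ has exactly two maximizers, $x_-<1<x_+$. Let $\nu$ be the positive root of $1-\mathbb E[e^{-\nu S_{x_+}}]=\nu$, and let*
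$$\zeta=\inf\big\{\mathbb E[e^{-\nu(S_x-a)}\mid S_x>a]:\ x\in\{x_-,x_+\},\ a\ge0,\ \mathbb P(S_x>a)>0\big\}.$$
*Then*
$$\mathcal L(\varepsilon)\sim\frac{\underline\theta}{\log(1/\zeta)}\,\varepsilon\log\frac1\varepsilon .$$

For exponential service, $\zeta=1/x_+$.

The two theorems select reserve jobs differently. In Theorem 2 the best job to hold has the largest mean remaining time, as the $c\mu$ rule suggests. In Theorem 3 the reserve guards against a rare shortage of work, and the best job is the one whose remaining time has the smallest Laplace transform.

### 5.2 Optimal Decentralized Mechanism

**Proposition 3.** *The reserve policies used in Theorems 2 and 3 are implementable for small $\varepsilon$. Hence the optimal mechanism has loss $(1+o(1))\mathcal L(\varepsilon)$.*

## 6. Extensions

The proofs for this section are in Appendix C.

### 6.1 Revisable Service Depth

Suppose service is exponential and a job's depth can be changed at any moment. A job served at depth $x$ with capacity share $r$ completes at rate $r/x$ and then yields $V(x)$. Setting $x=0$ dismisses the job. Admissibility now means $\mathbb E[N(T)]=o(T)$.

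**Proposition 4.** *Theorems 1–3 remain valid for this larger class of policies.*

### 6.2 Multiple Servers

**Proposition 5.** *With $k$ servers of speed $1/k$ each, the optimal loss $\mathcal L^{(k)}$ satisfies $cG\le\mathcal L^{(k)}+\hat\theta\le CkG$.*

In particular, the state-dependent rates of Corollary 1 hold for any fixed number of servers.

## 7. Conclusion

The state-dependent design problem has a high-dimensional state, yet one integral describes its optimal loss up to constants. The value function determines how much backlog the server needs, and the distribution of delay sensitivities determines how cheaply that backlog can be held. Simple implementable policies attain the bound, and they attain the exact leading constant in the two standard large-system regimes.

Several cases remain open. We have not found exact constants when $\underline\theta=0$, or bounds that are uniform in the number of servers. We do not treat unbounded mean residual life, and we allow revisions during service only for exponential service times.

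## References

Abdolmaleki M, Duenyas I, Kapuscinski R (2026) Pricing delayed agentic AI services: When high-value jobs wait longer. SSRN 6721378.

Afèche P (2013) Incentive-compatible revenue management in queueing systems: Optimal strategic delay. *Manufacturing Service Oper. Management* 15(3):423–443.

Ata B, Barjesteh N (2023) An approximate analysis of dynamic pricing, outsourcing, and scheduling policies for a multiclass make-to-stock queue in the heavy traffic regime. *Oper. Res.* 71(1):341–357.

Ata B, Harrison JM, Shepp LA (2005) Drift rate control of a Brownian processing system. *Ann. Appl. Probab.* 15(2):1145–1160.

Ata B, Olsen TL (2013) Congestion-based leadtime quotation and pricing for revenue maximization with heterogeneous customers. *Queueing Systems* 73(1):35–78.

Balseiro SR, Ma W, Zhang W (2025) Dynamic pricing for reusable resources: The power of two prices. *Oper. Res.*

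Berry RA, Gallager RG (2002) Communication over fading channels with delay constraints. *IEEE Trans. Inform. Theory* 48(5):1135–1149.

Çelik S, Maglaras C (2008) Dynamic pricing and lead-time quotation for a multiclass make-to-order queue. *Management Sci.* 54(6):1132–1146.

Cobham A (1954) Priority assignment in waiting line problems. *J. Oper. Res. Soc. Amer.* 2(1):70–76.

Elmachtoub AN, Kanoria Y, Tan JY (2026) Joint service depth and priority design in queueing systems. arXiv:2610.33334.

George JM, Harrison JM (2001) Dynamic control of a queue with adjustable service rate. *Oper. Res.* 49(5):720–731.

Hopp WJ, Iravani SMR, Yuen GY (2007) Operations systems with discretionary task completion. *Management Sci.* 53(1):61–77.

Kim J, Randhawa RS (2018) The value of dynamic pricing in large queueing systems. *Oper. Res.* 66(2):409–425.

Kingman JFC (1962) Some inequalities for the queue GI/G/1. *Biometrika* 49:315–324.

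Mendelson H, Whang S (1990) Optimal incentive-compatible priority pricing for the M/M/1 queue. *Oper. Res.* 38(5):870–883.

Myerson RB (1981) Optimal auction design. *Math. Oper. Res.* 6(1):58–73.

Neely MJ (2007) Optimal energy and delay tradeoffs for multiuser wireless downlinks. *IEEE Trans. Inform. Theory* 53(9):3095–3113.

Ozbas E, Bastopcu M (2026) Queueing-aware optimization of reasoning tokens for accuracy-latency trade-offs in LLM servers. arXiv:2601.10274.

Qu T, Varma SM (2026) Efficiency-reward trade-off in queues with dynamic arrivals. arXiv:2602.00351.

Sanabria E (2026) The shadow price of intelligence: Quality degradation and retry feedback in LLM inference. arXiv:2608.23986.

Scully Z, Harchol-Balter M (2021) The Gittins policy in the M/G/1 queue. *Proc. WiOpt*, 1–8.

Stidham S, Weber RR (1989) Monotonic and insensitive optimal policies for control of queues with undiscounted costs. *Oper. Res.* 37(4):611–625.

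Vineeth BS, Mukherji U (2013) On the optimal tradeoff of average service cost rate, average utility rate, and average delay for the state dependent M/M/1 queue. arXiv:1311.0486.

## Appendix A. Proofs for Section 4

In this appendix, $c$ and $C$ denote positive constants that depend only on $K$.

Write $\langle Y\rangle=T^{-1}\mathbb E\int_0^TY\,dt$. We let $T\to\infty$ along a sequence on which the value rate converges and welfare attains its limit superior. We omit terms of order $\mathbb E[N(T)+W(T)]/T$. Inside $\langle\cdot\rangle$, $x$ is the depth that a customer arriving at that instant would receive. Because arrivals are Poisson, the value rate is $\langle V(x)\rangle$ and the utilization is $\langle x\rangle$.

Let $N_s$ count the jobs of rank above $s$, and give the measure $dQ$ mass $Q(0)$ at zero. Define
$$B(s)=\int_{(P-g/s)^+}^P\frac{dp}{g+\Delta(p)},$$
with $g/0=\infty$. By Fubini's theorem,
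$$\text{delay cost}=\int_{[0,1)}\langle N_s\rangle\,dQ(s),\qquad \hat\theta=\int_{[0,1)}(1-s)\,dQ(s),\qquad I(g)=\int_{[0,1/2]}B(s)\,dQ(s). \tag{3}$$
Also $Q(1/2)\le2\hat\theta$.

We have $\Delta\le g$ on $[p^*,P]$, and $\Delta$ is nonincreasing on $[0,p^*]$. Hence
$$g+\Delta(p')\ge\max\{g,\Delta(p)\}\ge\tfrac12(g+\Delta(p))\qquad\text{for }0\le p'\le p\le P. \tag{4}$$
Rescaling the variable $P-p$ then gives $B(s/\lambda)\le2\lambda B(s)$ for $\lambda\ge1$.

### A.1 Proof of Theorem 1, Part 1

Fix $s\in[0,1/2]$. Call a job *high* if its rank exceeds $s$, and *low* otherwise. Here $W$ denotes the unfinished work of high jobs, and $r$ their share of capacity. The load $\rho$ of low jobs satisfies $\rho\le Ks$ and $\rho\le\langle1-r\rangle$.

**A ladder of prices.** Put $q=\min\{P,g/s\}$ and $A=2K+3$. Define
$$p_0=P,\qquad p_{i+1}=p_i-2(\Delta(p_i)+Ag),$$
and let $n$ be the last index with $p_n\ge P-q$. By (4), each step of the ladder contributes at most $2(A+1)$ to $B(s)$. Thus
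$$B(s)\le2(A+1)(n+1). \tag{5}$$

Set $p(w)=p_{(n-\lfloor2w\rfloor)^+}$, $p^+(w)=p(w+\tfrac12)$, and $f(w)=\int_0^wp$. The function $p$ is nondecreasing. Therefore, for every depth $x$,
$$\mathbb E[f(w+S_x)-f(w)]=\int_0^\infty p(w+y)\,\mathbb P(S_x>y)\,dy\ge p^+x-\tfrac12(p^+-p),$$
where $p$ and $p^+$ are evaluated at $w$.

**Bounding the value rate.** The definition of $\Delta$ gives $V(x)\le\Phi+\Delta(p^+)-p^++p^+x$. We bound $p^+x$ by the last display for high arrivals, and by $Px$ for low arrivals.

The average increase of $f(W)$ at arrivals equals its average decrease through service. That decrease is
$$\langle p(W)r\rangle=\langle p(W)\rangle-\langle p(W)(1-r)\rangle\le\langle p(W)\rangle-(P-q)\rho.$$
Combining these bounds gives
$$\langle V(x)\rangle\le\Phi+\big\langle\Delta(p^+(W))-\tfrac12\big(p^+(W)-p(W)\big)\big\rangle+q\rho. \tag{6}$$

The expression inside the brackets equals $-Ag$ when $W<n/2$, and it is at most $g$ otherwise. Moreover $q\rho\le Kg$. Since the value rate is at least $\Phi-g$,
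$$\langle\mathbf 1\{W<n/2\}\rangle\le\frac{K+2}{A+1}=\frac12.$$
Hence $\langle W\rangle\ge n/4$.

**Bounding the delay cost.** Given the policy's information, each job has expected remaining time at most $K$. So $\langle N_s\rangle\ge n/(4K)$, and (5) gives $\langle N_s\rangle\ge cB(s)-C$. The omitted terms are uniform in $s$, so integrating by (3) proves Part 1.

For the lower bound on $\mathcal L+\hat\theta$, write the value rate as $\Phi-g_0$, where $g_0\ge0$. Apply Part 1 with $g=g_0$, or with $g\downarrow0$ if $g_0=0$. ∎

### A.2 Proof of Theorem 1, Part 2

Let $X_n$ be the nominal backlog at the start of slot $n$, and let $\mathcal F_n$ be the history at that time, excluding the unrevealed lottery outcomes. Let $d_n\in[\tfrac12,\tfrac32]$ be the mean length of the slot. We charge every job for delay until its turn is over, even if its service time is zero. This can only overstate the cost.

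We have $X_{n+1}\ge X_n-\tfrac32$ and $\mathbb E[(X_{n+1}-X_n)^2\mid\mathcal F_n]\le C$. The mean increment is
$$\mu_n=\mathbb E[X_{n+1}-X_n\mid\mathcal F_n]=d_n\eta(X_n)+\mathbf 1\{X_n=0\}.$$
Above $\bar X$ this is at most $-\delta/2$. From any state with $X_n\le\bar X$, the queue empties within $2\bar X+1$ slots with probability bounded away from zero.

Foster's criterion, applied to $X_n^2$, shows that the queue regenerates at the empty state and has finite mean backlog. The policy is therefore admissible. We work with a stationary version indexed by $n\in\mathbb Z$.

For $a\in[\delta,\tfrac12]$, let $\bar X_a=\sup\{X<\bar X:\eta(X)\ge a\}$, with $\sup\emptyset=0$. Note that $\bar X_\delta=\bar X$. Define
$$y_a(X)=\gamma\int_{\min\{X,\bar X_a\}}^{\bar X_a}\eta(w)\,dw,\qquad\Psi_a=\cosh y_a.$$

**Lemma 1.** *If $\gamma$ is small enough, then*
$$\mathbb E[\Psi_a(X_{n+1})-\Psi_a(X_n)\mid\mathcal F_n]\le Ca^2-\tfrac\gamma4a^2\Psi_a(X_n)-\gamma a\sinh(y_a(0))\,\mathbf 1\{X_n=0\}. \tag{7}$$
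*Consequently $\mathbb E[\Psi_a(X_n)]\le C$, and the value rate is at least $\Phi-Cg$.*

*Proof.* By convexity of $\varphi$, the function $\bar\eta(t)$ is nondecreasing and $\bar\eta(t)/t$ is nonincreasing. On $[0,\bar X)$ we have $(\log t(X))'=-\gamma\eta(X)$. It follows that $|\eta'|\le\gamma\eta^2$ almost everywhere there, and that $a\le\eta\le ae^{y_a}$ on $[0,\bar X_a)$.

The function $\Psi_a$ is continuously differentiable and is constant above $\bar X_a$. Below $\bar X_a$,
$$\Psi_a'=-\gamma\eta\sinh y_a,\qquad0\le\Psi_a''\le2\gamma^2\eta^2\Psi_a.$$
On that interval $\eta^2\Psi_a$ is nonincreasing, and for $\gamma\le1$ it changes by at most an absolute factor over a distance $\tfrac32$. Since $X_{n+1}\ge X_n-\tfrac32$, Taylor's theorem bounds the left side of (7) by
$$-\gamma\,\eta(X_n)\sinh(y_a(X_n))\,\mu_n+C\gamma^2\max\{\eta(X_n),a\}^2\,\Psi_a(X_n),$$
where $C$ does not depend on $\gamma$.

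The indicator in $\mu_n$ supplies the last term of (7). For the remaining terms, there are two cases. If $y_a(X_n)\ge1$, then $\sinh y_a\ge\frac34\Psi_a$, and their sum is at most $-\frac\gamma4\eta(X_n)^2\Psi_a(X_n)$ for small $\gamma$. If $y_a(X_n)<1$, the first-order term is nonpositive, the second is at most $Ca^2$, and $\Psi_a\le\cosh1$. This proves (7).

Since $\Psi_a$ is bounded, we may take stationary expectations in (7). This gives $\mathbb E[\Psi_a(X_n)]\le C$. With $a=\delta$ we have $y_\delta(0)=\log t^*$, so (7) also gives $\mathbb P(X_n=0)\le C\delta/t^*$ when $t^*\ge2$. When $t^*<2$, the same bound follows from $\mathbb E[\mu_n]=0$. Thus $p^*\mathbb P(X_n=0)\le Cg$.

Finally, $\varphi(\eta(X))\le gt(X)\le2g\Psi_\delta(X)$ below $\bar X$, and $\varphi(-\delta)\le g$. Using $\mathbb E[\mu_n]=0$, the value rate is
$$\frac{\mathbb E[d_n\hat V(1+\eta(X_n))]}{\mathbb E[d_n]}=\Phi-\frac{p^*\mathbb P(X_n=0)+\mathbb E[d_n\varphi(\eta(X_n))]}{\mathbb E[d_n]}\ge\Phi-Cg.\qquad∎$$

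Let $X_n^s$ be the part of $X_n$ that belongs to jobs of rank above $s$. Put $t_s=\min\{t^*,1+\delta/s\}$.

**Lemma 2.** *For $s\in[0,\tfrac12]$,*
$$\mathbb E[X_n^s]\le\frac{C}{\max\{\delta,s\}}+\mathbf 1\{s\le24\delta\}\,z(t_s).$$

*Proof.* We use the bound of Kingman (1962) in the following form. If a stationary adapted sequence has conditional means at most $-b$ and conditional second moments at most $v$, then the supremum of its backward partial sums has mean at most $v/(2b)$. This follows by squaring Lindley's recursion.

Let $a=\max\{\delta,s/24\}$ and $\xi_i=X_{i+1}-X_i-\mu_i$. The variable
$$R=\sup_{j\le n}\sum_{i=j}^{n-1}(\xi_i-a/2)$$
has mean at most $C/a$. If $s=0$, looking back to the last index with $X_j\le\bar X$ gives $X_n\le\bar X+3+R$, which proves the claim. Assume from now on that $s>0$.

**A pathwise bound.** Let $L_i$ be the nominal work of the low arrivals in slot $i$. Its conditional mean is at least $s/4$, and its conditional second moment is at most $Cs$. Hence
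$$R'=\sup_{j\le n}\sum_{i=j}^{n-1}\big(\tfrac{3s}{16}-L_i\big)$$
has mean at most $C$.

Let $j\le n$ be the last index with $X_j^s=0$. No low job is served in slots $j+1,\dots,n-1$, so
$$X_n^s\le X_n-X_j+\tfrac32-\sum_{i=j}^{n-1}L_i.$$
Let $j'$ be the last index in $[j,n]$ with $X_{j'}\le\bar X_a$, and put $j'=j$ if there is none. Then $X_{j'}-X_j\le(\bar X_a-X_j)^+$, and $\mu_{j'}\le2$.

For $j'<i<n$, we have $\mu_i\le\frac32a=\frac{s}{16}$ if $a>\delta$, and $\mu_i\le-\frac\delta2$ if $a=\delta$. In both cases,
$$X_n^s\le5+R+R'+M,\qquad M=\sup_{j\le n}\big\{(\bar X_a-X_j)^+-\tfrac{s}{16}(n-j)\big\}.$$

**The mean of $M$.** Divide the past into blocks of length $J=\lceil1/(as)\rceil$, numbered $l=0,1,\dots$ backward from $n$. By (7), $\Psi_a(X_i)-Ca^2i$ is a supermartingale. The maximal inequality then gives, for each block,
$$\mathbb P\big(\max\Psi_a(X_i)\ge v\big)\le\frac{C(1+a^2J)}{v}\le\frac{C(1+a/s)}{v}.$$
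Let $E_l$ be the maximum of $y_a(X_i)-\log(1+a/s)$ over block $l$. It follows that $\mathbb P(E_l>y)\le Ce^{-y}$.

Let $z_s$ be the length of $\{X\in[0,\bar X_a]:y_a(X)\le\log(1+a/s)\}$. Since $|y_a'|\ge\gamma a$ below $\bar X_a$,
$$M\le z_s+\frac1{\gamma a}\sum_{l\ge0}\Big(E_l-\frac{\gamma l}{16}\Big)^+.$$
Thus $\mathbb E[M]\le z_s+C/a$. If $a>\delta$, then $z_s\le1/(\gamma a)$. If $a=\delta$, then $z_s=z(t_s)$. ∎

**Lemma 3.** *For $s\in[0,\tfrac12]$, $\mathbb E[X_n^s]\le C(1+B(s))$.*

*Proof.* Convexity of $\varphi$ and (1) give the following fact. If $\varphi(\pm\eta)=h>0$ with $\eta>0$, then $\Delta(p)\le h$ for all $p$ between $p^*$ and $p^*\mp h/\eta$. These prices are nonnegative, because $\varphi(\eta)\le p^*\eta$.

If $\delta<\frac12$, then $\varphi(\delta)=g$ or $\varphi(-\delta)=g$. The interval $\{\Delta\le g\}$, whose right endpoint is $P$, therefore has length at least $g/\delta$. This gives, for every $\delta$,
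$$1/\max\{\delta,s\}\le2+2B(s). \tag{8}$$

It remains to bound $z(t_s)$ when $s\le24\delta$ and $t_s>1$. We have
$$\gamma z(t_s)\le\frac1\delta+\int_1^{t_s}\frac{dt}{t\,\eta_+(t)},$$
and (8) controls the first term.

Put $q(t)=gt/\eta_+(t)$. This function is nondecreasing, and $q(t)\le gt/\delta\le p^*$ for $t\le t_s$. We claim that $\Delta(p^*-q)\le2Kgt$ for $0\le q\le q(t)$. If $\eta_+(t)<\frac12$, this follows from the fact above. Otherwise $q(t)=2gt$, and it follows because $\Delta$ is $K$-Lipschitz.

Let $t_q$ be the smallest $t\ge1$ with $q(t)\ge q$. By Fubini's theorem,
$$\int_1^{t_s}\frac{q(t)\,dt}{gt^2}\le\int_0^{q(t_s)}\frac{dq}{g\,t_q}\le(2K+1)\int_0^{q(t_s)}\frac{dq}{g+\Delta(p^*-q)}.$$
Taking $\eta=-\delta$ in (1) shows that $P-p^*\le2g/\delta$. Every price in the last integral is therefore within $3g/\delta+g/s\le73g/s$ of $P$. The integral is at most $B(s/73)\le146B(s)$. ∎

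**Completing the proof.** For $s>\frac12$, the increment of $X_n^s$ has conditional mean at most $-\frac18$ when $X_n^s>0$. When $X_n^s=0$, its first two conditional moments are at most $C(1-s)$. Balancing the first moment gives $\mathbb P(X_n^s>0)\le C(1-s)$. Balancing the second then gives $\mathbb E[X_n^s]\le C(1-s)$.

During slot $n$, $N_s$ is at most $2X_n^s$ plus the number of high arrivals in that slot. Hence $\langle N_s\rangle\le C(\mathbb E[X_n^s]+1-s)$ for every $s$. Lemma 3 and (3) bound the delay cost by $C(I(g)+\hat\theta)$. Together with Lemma 1, this proves Part 2. Minimizing over $g$ gives the upper bound on $\mathcal L+\hat\theta$. ∎

### A.3 Proofs of Proposition 1 and Corollary 1

*Proof of Proposition 1.* By (3), it suffices to repeat the two bounds with $B(s)$ replaced by $\min\{P/g,1/s\}$.

Consider a static policy with load $\rho$ and value rate at least $\Phi-g$. Its value rate is at most $\Phi+\Delta(P)-P(1-\rho)$, so $1-\rho\le2g/P$. The load $\rho_s$ of high jobs thus satisfies $1-\rho_s\le2g/P+Ks$.

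The unfinished work of high jobs is at least that of an M/G/1 queue serving only them. By the Pollaczek–Khinchine formula, its mean is at least
$$\frac{\rho_s^2}{2(1-\rho_s)}\ge\frac1{2(1-\rho_s)}-1.$$
Hence $\langle N_s\rangle\ge c\min\{P/g,1/s\}-C$.

Conversely, let $\delta_0$ be the largest $\eta\le\frac12$ with $\hat V(1-\eta)\ge\Phi-g$. If $\delta_0<\frac12$, concavity gives $\Delta(g/\delta_0)\le g$. So $1/\delta_0\le2+P/g$ in all cases.

Give every customer nominal depth $1-\delta_0$, and use nonpreemptive priority by rank. By the formula of Cobham (1954), rank $u$ waits at most $C/\max\{\delta_0,u\}^2$ on average. Thus $\langle N_s\rangle\le C(1-s)/\max\{\delta_0,s\}$, which gives the upper bound. ∎

*Proof of Corollary 1.* Only small $g$ matters. Substitute $P-p=gt$ in $I(g)$.

If $1<\beta<\infty$, then (1) gives $\Delta(p)\asymp|p-p^*|^{\beta/(\beta-1)}$. If $\beta=1$, then $\Delta$ vanishes on an interval. In both cases $g+\Delta(p)\asymp g$ for $t\le g^{-1/\beta}$, and $B(0)\asymp g^{-1/\beta}$. Hence
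$$I(g)\asymp\varepsilon\int_1^{g^{-1/\beta}}t^{-1/\alpha}\,dt.$$
The static integral has the same form with $\beta=1$.

If $\beta=\infty$, then $g+\Delta(p)\asymp g(1+t)$, so $I(g)\asymp\varepsilon\int_1^{1/g}t^{-1-1/\alpha}\,dt$. Minimizing $g+I(g)$ in each case gives the table. ∎

### A.4 Proof of Proposition 2

Fix the state at a customer's arrival, and compare two reports that lead to ranks $u<u'$. The depth lottery is the same under both. Couple all other randomness. The two systems then evolve identically until the customer with rank $u'$ enters service, so the higher report gives a weakly shorter sojourn.

Both sojourns have finite mean, since they end before the queue next empties. Thus $w$ is nonincreasing, conditionally on the state and also unconditionally, and (2) applies. ∎

## Appendix B. Proofs for Section 5

Constants may now depend on the instance and on fixed design parameters, but not on $\varepsilon$. Let $\ell(x)=\Phi+p^*(x-1)-V(x)\ge0$, and let $i_0=1-\langle x\rangle$ be the fraction of capacity left idle. Then
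$$\Phi-\langle V(x)\rangle=\langle\ell(x)\rangle+p^*i_0. \tag{9}$$

In each lower bound we designate some depths as *good* and the others as *bad*. We let $W$ be the unfinished work of good jobs and $r$ their share of capacity. Thus
$$\langle1-r\rangle=i_0+\langle x\mathbf 1_{\rm bad}\rangle. \tag{10}$$

### B.1 Lower Bound in Theorem 2

Call $x$ good if $|x-1|\le\delta$, for a small fixed $\delta$. There are constants $\kappa'$, $\sigma'$, and $m'$ such that every good $x$ satisfies
$$\ell(x)\ge\kappa'(x-1)^2/2,\qquad\mathbb E[S_x^2]\ge\sigma'^2,\qquad m(x)\le m'.$$
They can be chosen to tend to $\kappa$, $\sigma$, and $m(1)$ as $\delta\to0$, so we drop the primes. By convexity, $\ell(x)\ge c(1+x)$ for bad $x$.

The delay cost is at least $h\langle W\rangle$, where $h=\varepsilon\underline\theta/m$. Put $b=(\kappa\sigma^4/2h)^{1/3}$, so that $hb=\kappa\sigma^4/(2b^2)$. We must show that the loss is at least $(\omega-o(1))hb$.

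**The test function.** For $y>-\omega$, let $\Lambda(y)=-\mathrm{Ai}'(y)/\mathrm{Ai}(y)$. It satisfies $\Lambda'=\Lambda^2-y$, it is positive for $y\ge0$, and $\Lambda'(y)\to0$ as $y\to\infty$ by the standard Airy asymptotics.

The function $\Lambda$ is increasing. This is clear for $y<0$. For $y\ge0$ we have $\Lambda''=2\Lambda\Lambda'-1$, so a nonpositive value of $\Lambda'$ would eventually make $\Lambda$ negative.

Fix a small $\iota>0$, and choose $y_1\ge1$ such that $\Lambda'\le\iota$ on $[y_1-1,\infty)$. Let $f$ be the convex function with $f(0)=0$ and
$$f'(w)=\frac{\kappa\sigma^2}{b}\Lambda(\min\{y,y_1\}),\qquad y=\frac wb-\omega+\iota.$$
Then $\|f'\|_\infty=O(1/b)$.

**A pointwise inequality.** For good $x$, completing the square gives
$$\ell(x)+\mathbb E[f(w+S_x)-f(w)]-f'(w)+hw\ \ge\ -\frac{f'(w)^2}{2\kappa}+\mathbb E[f(w+S_x)-f(w)-f'(w)S_x]+hw. \tag{11}$$

Suppose $y\le y_1-1$. Then $f'''=O(b^{-3})$ on $[w,w+b]$, and good jobs have bounded third moments. The expectation on the right is therefore at least $\sigma^2f''(w)/2-O(b^{-3})$. So the right side is at least
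$$hb\,[\Lambda'(y)-\Lambda(y)^2+w/b]-O(b^{-3})=hb(\omega-\iota)-O(b^{-3}).$$

Suppose $y>y_1-1$. The expectation is nonnegative, so the right side is at least
$$hb\,[w/b-\Lambda(y)^2]=hb(\omega-\iota-\Lambda'(y))\ge hb(\omega-2\iota).$$

**Averaging.** The average drift of $f(W)$ is zero. Add it to (9) and the delay cost, and use (10). The loss is then at least
$$\Big\langle\ell(x)+\mathbf 1_{\rm good}\big(f(W+S_x)-f(W)\big)-f'(W)+hW-\|f'\|_\infty\,x\mathbf 1_{\rm bad}\Big\rangle+(p^*-\|f'\|_\infty)\,i_0.$$
For small $\varepsilon$, the last term is nonnegative. For bad $x$, the integrand exceeds a positive constant. For good $x$, (11) applies.

The loss is thus at least $hb(\omega-2\iota)-O(b^{-3})$. Let $\varepsilon\to0$, and then let $\iota,\delta\to0$. ∎

### B.2 Lower Bound in Theorem 3

Call $x_-$ and $x_+$ good. Since $\ell$ is bounded away from zero on the other depths, (9) and (10) give $\Phi-\langle V(x)\rangle\ge c\langle1-r\rangle$.

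Fix $\nu'>\nu$. For both good depths, $1-\mathbb E[e^{-\nu'S_x}]<\nu'$. This holds for $x_+$ by concavity in $\nu'$, and for $x_-$ because $x_-<1$. The drift of $e^{-\nu'W}$ is therefore at least $ce^{-\nu'W}-\nu'(1-r)$. Its average drift is zero, so $\langle e^{-\nu'W}\rangle\le C\langle1-r\rangle$.

Given the policy's information, the remaining service times are independent. By Jensen's inequality, each good job has Laplace transform at least $\zeta^{\nu'/\nu}$ at $\nu'$. A second use of Jensen's inequality gives $\langle e^{-\nu'W}\rangle\ge\zeta^{(\nu'/\nu)\langle N\rangle}$. Hence the loss is at least
$$\inf_{n\ge0}\big\{c\,\zeta^{(\nu'/\nu)n}+\varepsilon\underline\theta n\big\}\sim\frac{\nu}{\nu'}\cdot\frac{\underline\theta}{\log(1/\zeta)}\,\varepsilon\log\frac1\varepsilon.$$
Let $\nu'\downarrow\nu$. ∎

### B.3 Cycles of a Reserve Policy

Let $R$ be the remaining time of a reserve job, and let $m_R$ be its mean. The reserve receives load $\rho=s\,\mathbb P(S_{x_0}>a)\,m_R$. Let $\tau$ be the length of a cycle, and let $Z$ be the number of jobs added to the reserve during it. At the starts of cycles, the reserve size is a Markov chain with transitions
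$$n\mapsto(n-1)^++Z.$$

Suppose the regular depth is constant during a cycle and the total load is $1+\eta$, with $\eta\le\rho/2$. The cycle is then an M/G/1 busy period with load $1+\eta-\rho$ and initial work $R$. Service times have exponential tails, so $\tau$, $Z$, and the area under the foreground queue length have uniformly bounded moments of every order. Wald's identity gives
$$\mathbb E[\tau]=\frac{m_R}{\rho-\eta},\qquad\mathbb E[Z]-1=\frac{\eta\,\mathbb E[\tau]}{m_R}. \tag{12}$$

Let $M$ be the total work arriving in the cycle minus $(1+\eta)\tau$. Wald's identities also give $\mathbb E[M\mid R]=0$ and $\mathbb E[M^2]=\mathbb E[S^2]\,\mathbb E[\tau]$, where $S$ is the service time of a typical arrival.

The remaining times $R_1,\dots,R_Z$ of the new reserve jobs are independent copies of $R$ that do not affect the cycle. Counting work gives
$$M+\eta\tau+(R-m_R)=m_R(Z-1)+\sum_{i\le Z}(R_i-m_R).$$
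Squaring and taking expectations yields
$$m_R^2\,\mathbb E[(Z-1)^2]=\mathbb E[S^2]\,\mathbb E[\tau]+O(|\eta|). \tag{13}$$

### B.4 Upper Bound in Theorem 2

Take $x_0=1$, and choose $a$ so that $m_R$ is close to $m(1)$. Put $h=\varepsilon\underline\theta/m_R$ and $b=(\kappa\sigma^4/2h)^{1/3}$.

The function $\mathrm{Ai}(v-\omega)$ vanishes at $v=0$ and solves $-\psi''+v\psi=\omega\psi$. Modify it near $0$ and near $\infty$, and normalize it. For any $\iota>0$, this gives a smooth positive function $\psi$ on $(0,\infty)$ that is proportional to $v$ near zero, is a decaying exponential for large $v$, and satisfies
$$\int\psi^2=1,\qquad\int(\psi'^2+v\psi^2)\le\omega+\iota.$$

Let $\chi=\psi'/\psi$ and $v_n=m_R(n+n_0)/b$, where $n_0$ is a large constant. In a cycle that starts with $n$ reserve jobs, give regular customers depth $1+\eta_n/(1-s)$, where
$$\eta_n=\sigma^2\chi(v_n)/b.$$
For large $b$ we have $\sup_n|\eta_n|=O(1/n_0)$, so (12) and (13) apply.

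**Moment bounds.** By (12) and (13), the one-cycle drift of $v^3$ is at most $b^{-2}(C-cv^2)$. The chain is therefore positive recurrent, with $\mathbb E[v^2]\le C$.

Next put $j=n+n_0$. Where $\chi(v)=1/v$, (12) gives $\mathbb E[Z]-1=\sigma^2\mathbb E[\tau]/(m_R^2j)$. Since $j$ falls by at most one per cycle, the drift of $j^{-1/2}$ in this region is at most
$$-\tfrac12j^{-3/2}(\mathbb E[Z]-1)+\tfrac38(j-1)^{-5/2}\,\mathbb E[(Z-1)^2].$$
By (13), this is at most $-cj^{-5/2}$ when $n_0$ is large, because $\frac38<\frac12$. Elsewhere the drift is $O(b^{-5/2})$. Stationarity now gives
$$\mathbb E[v^{-5/2}]\le C,\qquad\mathbb P(n=0)=O(b^{-5/2}).$$

**The limit distribution.** These bounds make the stationary laws of $v$ tight on $(0,\infty)$. They also make $v$ and $\chi(v)^2$ uniformly integrable.

Let $f$ be smooth, with $f'$ compactly supported in $(0,\infty)$. By (12) and (13), the one-cycle drift of $f(v)$ is
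$$\frac{\sigma^2m_R}{\rho b^2}\big(\chi f'+\tfrac12f''\big)+o(b^{-2}),$$
uniformly in $n$. Any limit law $\mu$ thus satisfies $\int(\chi f'+\frac12f'')\,d\mu=0$. This says that $\mu'=2\chi\mu$ in the sense of distributions, so $\mu$ has density $\psi^2$.

**The loss.** The conditional mean of $\tau$ is bounded, and it tends to $m_R/\rho$ uniformly on compact subsets of $(0,\infty)$. Time averages therefore have the same limits as cycle averages. By (9), the value lost is
$$\frac{\kappa\sigma^4}{2(1-s)b^2}\Big(\int\psi'^2+o(1)\Big)+O(b^{-5/2}).$$
The delay cost of the reserve is at most $\varepsilon Q(s)(b/m_R)(\int v\psi^2+o(1))$. The delay cost of the foreground is $O(\varepsilon)=O(b^{-3})$. The total is at most
$$hb\,\max\Big\{\frac1{1-s},\frac{Q(s)}{\underline\theta}\Big\}(\omega+\iota+o(1)).$$
Let $\varepsilon\to0$. Then let $s,\iota\to0$ and $m_R\to m(1)$. ∎

### B.5 Upper Bound in Theorem 3

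Fix $z\in(\zeta,1)$. Choose $x_0\in\{x_-,x_+\}$ and $a$ such that $\mathbb E[e^{-\nu R}]<z$. Take $s$ small, and use the following rule with parameters $\bar n$ and $J$.

- If a cycle starts with $n\ge\bar n$, all regular customers receive $x_-$. By (12), $\mathbb E[Z]<1$.
- If it starts with $n<\bar n$, the first $J$ regular arrivals in the cycle receive $x_+$, and later ones receive $x_-$.

For fixed $J$, both kinds of cycle have finite moments of every order.

Consider the second kind with $J=\infty$. The foreground is then an overloaded M/G/1 queue. Its busy period is finite with probability $\mathbb E[e^{-\nu_sR}]$, where $\nu_s$ is the positive root of $1-\mathbb E[e^{-yS}]=y$ and $S$ is an arrival's foreground work. Since $\nu_s\to\nu$ as $s\to0$, this probability is less than $z$ for small $s$.

On the event that this busy period is infinite, the cycle with parameter $J$ lasts at least until the $J$th regular arrival. On that event $Z\to\infty$ as $J\to\infty$. We can therefore fix $J$ so that $\mathbb E[z^Z]<z$.

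The drift of $z^n$ is now at most $-cz^n$ for $n<\bar n$, and at most $z^{\bar n-1}$ otherwise. Hence $\mathbb E[z^n]\le Cz^{\bar n}$ in steady state. The drift of $((n-\bar n)^+)^2$ is at most $C-c(n-\bar n)^+$, which gives positive recurrence and $\mathbb E[(n-\bar n)^+]\le C$.

Only depths with $\ell(x)=0$ are used, and the server idles only in cycles with $n=0$. By (9), the loss is at most
$$Cz^{\bar n}+\varepsilon Q(s)\bar n+O(\varepsilon).$$
Take $\bar n=\lceil\log(1/\varepsilon)/\log(1/z)\rceil$. Let $\varepsilon\to0$, then $s\to0$, and then $z\downarrow\zeta$. ∎

### B.6 Proof of Proposition 3

In both constructions the mean foreground queue is bounded. The mean reserve tends to infinity, by the limit law in B.4 and by the bound on $\mathbb E[z^n]$ in B.5.

By Little's law, regular customers have a bounded mean sojourn time, and flexible customers have one that diverges. Within a tier, treatment does not depend on rank. Thus $w$ is nonincreasing for small $\varepsilon$, and (2) applies. ∎

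## Appendix C. Proofs for Section 6

*Proof of Proposition 4.* The upper bounds are unchanged. For the lower bounds, put $U(p)=\Phi+\Delta(p)-p\ge0$, and take a bounded, nonnegative, nondecreasing sequence of prices $\pi_0,\pi_1,\dots$.

Credit $U(\pi_n)$ when the number of jobs rises to $n$, and debit the same amount when it falls from $n$. A departure at depth $x$ then nets $V(x)-U(\pi_n)\le\pi_nx$. This is at most $\pi_n$ per unit of service time in expectation. Therefore the value rate is at most
$$\langle\pi_N+U(\pi_{N+1})\rangle=\Phi+\big\langle\Delta(\pi_{N+1})-(\pi_{N+1}-\pi_N)\big\rangle. \tag{14}$$

For Theorem 1, count only high jobs, and take $\pi_j=p_{(n-j)^+}$ from the ladder in A.1. Credit and debit $U(P)\le U(\pi_j)$ for each low job. Low jobs use at most a share $Ks$ of capacity, because they complete at rate at least $1/K$ while in service. This adds at most $(P-\pi_0)Ks\le Kg$ to (14). As after (6), we obtain $\langle\mathbf 1\{N_s<n\}\rangle\le\frac12$, and the rest of A.1 applies.

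For Theorem 2, take $\pi_j=p^*+f'(j)$, with $f$ from B.1, $\sigma^2=2$, and $m=1$. Near $p^*$ we have $\Delta(p)\le(p-p^*)^2/(2\kappa')$, for any fixed $\kappa'<\kappa$. The loss is thus at least
$$\inf_j\Big\{-\frac{f'(j+1)^2}{2\kappa'}+f'(j+1)-f'(j)+hj\Big\}.$$
The two cases following (11) show that this is at least $hb(\omega-2\iota)-O(b^{-3})$.

For Theorem 3, take $\pi_j=p^*-qz^j$, with $0<z<1/x_+$ and $q>0$ small. Then $\Delta(\pi_j)=(x_+-1)qz^j$, and the expression inside the brackets in (14) equals $-q(1-x_+z)z^N$. The loss is at least $\inf_j\{cz^j+\varepsilon\underline\theta j\}$. Evaluate this infimum as in B.2, and let $z\uparrow1/x_+$. ∎

*Proof of Proposition 5.* One server of speed one can imitate $k$ servers of speed $1/k$ by dividing its capacity. This gives the lower bound.

For the upper bound, route arrivals uniformly at random and control each server separately. After rescaling time, each subsystem is the original model with delay sensitivities $k\theta$, and total welfare equals the welfare of that model. Multiplying $\theta$ by $k$ multiplies $G$ by at most $k$, so Theorem 1 gives the result. ∎
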